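\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Spherical spin glass with ferromagnetic interaction:\\ all transitions under optimal moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
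We find the limiting fluctuations of the free energy of the 2-spin spherical Sherrington--Kirkpatrick model with Curie--Weiss interaction when the temperature and the coupling constant approach any point of the phase diagram at any rate. The disorder is only required to have a finite fourth moment. This extends the theorem of Baik, Lee and Wu on the ferromagnetic to paramagnetic transition, which assumes all moments and a fixed coupling constant $J>1$. The extension includes the triple point, where only Gaussian disorder had been treated. For identically distributed disorder we also obtain, in every case, the necessary and sufficient condition on the tails.
\end{abstract}

\section{Introduction}

A spherical spin glass with a ferromagnetic interaction has three regimes: spin glass, paramagnetic and ferromagnetic. Baik, Lee and Wu \cite{BLW} showed that a non-Gaussian law governs the free energy in a window around the boundary between the last two. Their theorem stays away from the triple point, and it assumes that the disorder has moments of all orders. In this paper we remove both restrictions. We describe the fluctuations on the whole phase diagram, and we determine exactly which disorder distributions produce them.

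\subsection{Model}

Let $A$ be a real symmetric $N\times N$ random matrix and let $\e=N^{-1/2}(1,\dots,1)^T$. For $\beta>0$ and $J\ge0$, set
\begin{equation}
W=\frac{A}{\sqrt N},\qquad M=W+J\e\e^T,\qquad Z_N=\int e^{\frac\beta2\sigma^TM\sigma}\,\dd\omega_N(\sigma),\qquad X=\log Z_N ,
\end{equation}
where $\omega_N$ is the uniform probability measure on $\{\sigma\in\mathbb R^N:|\sigma|^2=N\}$. The free energy is $X/N$. Our $\beta$ is the quantity called $2\beta$ in \cite{BLW}.

\begin{definition}[Assumptions on the disorder]\label{def:dis}
The variables $A_{ij}$, $i\le j$, are independent and centered. They satisfy $\E A_{ii}^2=w_2$ and, for $i<j$,
\[
\E A_{ij}^2=1,\qquad \E A_{ij}^3=W_3,\qquad \E A_{ij}^4=W_4 .
\]
The families $\{A_{ij}^4:i<j\}$ and $\{A_{ii}^2\}$ are uniformly integrable.
\end{definition}

The last condition is automatic when each family is identically distributed. The Gaussian case with $w_2=2$ is the GOE.

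Throughout, $(\beta,J)=(\beta_N,J_N)$ converges to a point of $(0,\infty)\times[0,\infty)$. Put
\begin{equation}
\theta=\min\{1,\beta,1/J\},\qquad \gamma=\theta+\frac1\theta,\qquad F=\frac12\Big(\beta\gamma-1-\log\frac\beta\theta-\frac{\theta^2}2\Big),\qquad \theta_*=\lim\theta .
\end{equation}
The function $F$ is the limiting free energy \cite{KTJ,BL17}. The spin glass, paramagnetic and ferromagnetic regimes correspond to $\theta=1$, $\theta=\beta$ and $\theta=1/J$, respectively. They meet at the triple point $\beta=J=1$.

\subsection{Previous results}

The following are known when the disorder has all moments; see also the survey \cite{CWL}.
\begin{enumerate}
\item[(1)] Inside the three regimes, the fluctuations of $X$ are Tracy--Widom of order $N^{1/3}$, Gaussian of order $1$, and Gaussian of order $N^{1/2}$, respectively \cite{BL16,BL17}. The window $J=1+O(N^{-1/3})$ with fixed $\beta>1$ is reduced in \cite{BL17} to the largest eigenvalue of $M$. For the GOE, its law was found in \cite{BV}.
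\item[(2)] The window $\beta=1/J+BN^{-1/2}$ with fixed $J>1$ is the subject of \cite{BLW}.
\item[(3)] The window $\beta=1+bN^{-1/3}\sqrt{\log N}$ was studied by Landon \cite{Lan} for the GOE with $J=0$. Johnstone, Klochkov, Onatski and Pavlyshyn \cite{JKOP} solved it for fixed $J<1$, assuming $W_3=0$. They also solved the triple point window, in which additionally $J=1-wN^{-1/3}$, but only for Gaussian ensembles.
\end{enumerate}
Under a fourth moment assumption, the first order of the free energy is universal \cite{SS}, as are linear eigenvalue statistics \cite{BY} and the largest eigenvalue of $W$ \cite{LY}. Heavy-tailed disorder is studied in \cite{KL}. For Ising spins, the critical window at $J=0$ was recently treated in \cite{DH,CLSX}, and the model with ferromagnetic interaction in \cite{DK}. The paper \cite{CLSX} allows disorder with bounded fourth moment and vanishing third moment.

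\subsection{Results}

We begin with limit points outside the closure of the spin glass regime.

\begin{theorem}\label{thm:1}
Assume Definition \ref{def:dis}. Suppose that $\theta_*<1$ and $\sqrt N(\beta-1/J)\to B\in[-\infty,\infty]$. Let $(\cG_1,\cG_2)$ be the Gaussian vector with
\begin{gather*}
\E\cG_1=\tfrac14\log(1-\theta_*^2)+k_*,\qquad \Var\cG_1=-\tfrac12\log(1-\theta_*^2)+k_*,\qquad k_*=\tfrac{w_2-2}4\theta_*^2+\tfrac{W_4-3}8\theta_*^4,\\
\E\cG_2=2\,\mathrm{Cov}(\cG_1,\cG_2)=W_3\theta_*^2(1-\theta_*^2),\qquad \Var\cG_2=2(1-\theta_*^2).
\end{gather*}
\begin{enumerate}
\item[(i)] If $B=-\infty$, then $X-N\beta^2/4+\frac12\log(1-\beta J)\Rightarrow\cG_1$.
\item[(ii)] If $B$ is finite, then $X-N\beta^2/4-\frac14\log N\Rightarrow\cG_1+Q(\cG_2)$. Here, with $J_*=1/\theta_*$,
\[
Q(x)=\log\bigg(\sqrt{\frac{J_*^2-1}{\pi J_*}}\int_0^\infty e^{xu+(J_*^2-1)(Bu-u^2)}\frac{\dd u}{\sqrt u}\bigg).
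\]
\item[(iii)] If $B=+\infty$, then $\dfrac{X-NF-\frac14\log N}{\frac12\sqrt N(\beta-1/J)}\Rightarrow\cG_2$.
\end{enumerate}
\end{theorem}

Part (ii) is the limit theorem of \cite{BLW}, now with four moments; see Section \ref{sec:match}.

For the remaining limit points, introduce
\begin{gather}
\kappa=1-\theta+N^{-1/3},\qquad \tau=\tfrac12\sqrt{N\kappa}\,(\beta-\theta),\qquad \nu^2=\tfrac12\log\tfrac1\kappa+\tau^2,\\
c_N=NF+\tfrac14\log\kappa-\tfrac12\log\big(1-J\theta+(N\kappa)^{-1/2}\big).
\end{gather}
For $w\in(-\infty,\infty]$, let $\mathrm{TW}_{1,w}$ be the limit of $N^{2/3}(\lambda_{\max}(M)-2)$ for the GOE when $N^{1/3}(1-J)\to w$ \cite[Theorem 1.5]{BV}. The case $w=\infty$ is the Tracy--Widom law. With $w_-=\max\{-w,0\}$, put
\[
Y_w=\frac{\mathrm{TW}_{1,w}-w_-^2}{\sqrt{1+w_-}},\qquad Y_{-\infty}\sim\cN(0,4).
\]

\begin{theorem}\label{thm:2}
Assume Definition \ref{def:dis}. Suppose that $\theta_*=1$, $N^{1/3}(1-J)\to w\in[-\infty,\infty]$ and $\tau/\nu\to r\in[0,1]$. Then
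\[
\frac{X-c_N}{\nu}\Rightarrow\sqrt{1-r^2}\,\cN(0,1)+rY_w ,
\]
where the two terms are independent.
\end{theorem}

Every sequence $(\beta_N,J_N)$ in a compact subset of $(0,\infty)\times[0,\infty)$ has a subsequence to which one of these two theorems applies. So they list all limit laws. In particular, Theorem \ref{thm:2} establishes universality at the triple point and removes the condition $W_3=0$ from \cite{JKOP}. It also covers the range $N^{-1/3}\ll J-1\ll1$, which lies between the windows of \cite{JKOP} and \cite{BLW}.

The last theorem identifies the exact condition on the disorder.

\begin{theorem}\label{thm:3}
Let the entries $A_{ij}$, $i\le j$, be independent and centered. Suppose that the off-diagonal entries are identically distributed with variance $1$, and that the diagonal entries are identically distributed with finite variance. Put $W_4(N)=\E[A_{12}^4;|A_{12}|\le\sqrt N]$.
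\begin{enumerate}
\item[(a)] In cases (i) and (ii) of Theorem \ref{thm:1}, the left side is tight if and only if $\E A_{12}^4<\infty$.
\item[(b)] In case (iii) of Theorem \ref{thm:1}, and in Theorem \ref{thm:2}, the stated convergence holds if and only if $W_4(N)=o(\nu)$ and
\begin{equation}\label{eq:LY}
\lim_{x\to\infty}x^4\,\P(|A_{12}|>x)=0 .
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{eq:LY} is the criterion of Lee and Yin \cite{LY} for edge universality. It implies $W_4(N)=o(\log N)$, so it is the only condition inside the spin glass and ferromagnetic regimes.

\subsection{Organization}

Section \ref{sec:rmt} states four propositions and deduces the theorems from them. The propositions are proved in Sections \ref{sec:exp}--\ref{sec:edge}. Section \ref{sec:match} compares our formulas with the earlier ones.

The main step, in Section \ref{sec:edge}, is a comparison with the GOE carried out on $X$ itself rather than on eigenvalues. Such comparisons are standard for Ising spins \cite{CH,CLSX}. Here the spins are unbounded, and the third moment contributes a term which is a priori of order $\sqrt N$. We bound the spins using the symmetries of the sphere. We reduce the third moment term to the magnetization by flipping one spin, and we bound the magnetization by convexity in $J$.

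Several other tools are borrowed. The entrywise interpolation is from \cite{KY17}, the separation of large entries from \cite{LY}, and the scheme of the local law from \cite{EKYY}. The loop equation argument follows \cite{Joh,BMP}; related limit theorems for the determinant at the edge are in \cite{JKOP2,LP}. Proposition \ref{prop:sep} adapts \cite[Section 5]{BLW} and \cite{LyP}.

\section{Results on Wigner matrices}\label{sec:rmt}

Constants $c,C$ may depend on the limit of $(\beta,J)$ and on the disorder, and $\epsilon>0$ is arbitrarily small. All three may change from line to line. An event holds \emph{with high probability} if, for every $D$, its complement has probability at most $N^{-D}$ for large $N$.

\subsection{Truncation and notation}

\begin{definition}\label{def:adm}
A symmetric matrix $W$ with independent entries is \emph{admissible} if $|W_{ij}|\le\epsilon_N$ for a sequence with $1/\log N\le\epsilon_N\to0$, and if, uniformly in $i<j$,
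\begin{gather*}
(\E W_{ij}^k)_{k=1}^4=(0,N^{-1},W_3N^{-3/2},W_4N^{-2})+o(N^{-2}),\qquad \E|W_{ij}|^3=O(N^{-3/2}),\\
\E|W_{ij}|^5=o(N^{-2}),\qquad (\E W_{ii},\E W_{ii}^2,\E|W_{ii}|^3)=(0,w_2/N,0)+o(N^{-1}).
\end{gather*}
Here $W_4$ may depend on $N$, subject to $W_4\le\log N$.
\end{definition}

Under Definition \ref{def:dis}, choose $\epsilon_N$ so that $\E[A_{ij}^4;|A_{ij}|>\epsilon_N\sqrt N]\le\epsilon_N^5$ for $i<j$ and $\E[A_{ii}^2;|A_{ii}|>\epsilon_N\sqrt N]\le\epsilon_N^3$. Replace by zero every entry of $W$ exceeding $\epsilon_N$ in modulus. This changes $W$ with probability $O(\epsilon_N)$ and produces an admissible matrix.

In the setting of Theorem \ref{thm:3} with \eqref{eq:LY}, replace the first requirement on $\epsilon_N$ by $x^4\P(|A_{12}|>x)\le\epsilon_N^5$ for $x\ge\epsilon_N\sqrt N$. Integrating the tail gives the same conclusion, with $W_4=W_4(N)$. We therefore work with admissible matrices.

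Let $W^0$ be the GOE truncated at $\epsilon_N$. It equals the GOE with high probability. For $t\in[0,1]$, form $W^t$ by taking each entry on or above the diagonal, independently, from $W$ with probability $t$ and from $W^0$ otherwise. Let $X_t$ be the corresponding value of $X$.

Let $\mu_1\ge\dots\ge\mu_N$ and $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $W$ and $M$. With $\sigma_{sc}$ the semicircle law, set
\begin{gather*}
G(z)=(z-W)^{-1},\qquad m(z)=\int\frac{\dd\sigma_{sc}(x)}{z-x},\qquad g(z)=\e^TG(z)\e,\qquad \xi=\sqrt N(g-m),\\
L(z)=\sum_k\log(z-\mu_k)-N\int\log(z-x)\,\dd\sigma_{sc}(x),\qquad \Delta=L'=\Tr G-Nm .
\end{gather*}
Recall that $z=m+1/m$, $-m'=m^2/(1-m^2)$, $m(\gamma)=\theta$ and $\int\log(\gamma-x)\dd\sigma_{sc}=\theta^2/2-\log\theta$. Moreover,
\begin{equation}\label{eq:det}
\det(z-M)=\det(z-W)\,(1-Jg(z)).
\end{equation}
Thus, for real $z>\mu_1$, we have $\lambda_1<z$ exactly when $Jg(z)<1$. Finally, put
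\[
s=\sqrt{\kappa/N},\qquad h=\frac1{Ns}=\frac s\kappa,\qquad Y=\frac{\lambda_1-\gamma}s,\qquad \delta=N^{-1/10000}.
\]
Then $N^{-2/3}\le s\le\kappa^2$, $h\le\kappa$, $\gamma-2+s\asymp\kappa^2$ and $\tau=Ns(\beta-\theta)/2$.

\subsection{Four propositions}

The first proposition is deterministic.

\begin{proposition}\label{prop:exp}
Let $C\le K\le N^{1/10}$ and $z_j=\gamma+jKs$. Suppose that $\mu_1<z_1$, that $Y\ge-3K$ if $\tau>0$, and that
\[
|\Delta(z_j)|\le K^{1/4}/s,\qquad |g(z_j)-m(z_j)|\le K^{1/4}h\qquad(j=1,2,3).
\]
Then $Y\le K$, and
\[
X=c_N-\tfrac12\big(L(z_2)-\tfrac12\log\kappa\big)+\tau Y+O\big(K^C\log(2+\tau)\big).
\]
\end{proposition}

\begin{proposition}\label{prop:goe}
Let $W$ be the GOE and let $z=2+\ell$, where $\ell$ converges and $N^{2/3}\ell\to\infty$.
\begin{enumerate}
\item[(a)] We have $\Delta(z)=O_\P(1/\ell)$. Also $\xi(z)/\sqrt{2(|m'(z)|-m(z)^2)}\Rightarrow\cN(0,1)$, asymptotically independently of the eigenvalues of $W$.
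\item[(b)] If $\lim\ell>0$ and $m_*=\lim m(z)$, then $L(z)\Rightarrow\cN\big(\frac12\log(1-m_*^2),-2\log(1-m_*^2)\big)$.
\item[(c)] If $\ell\to0$, then $(L(z)-\frac14\log\ell)/\sqrt{\log(1/\ell)}\Rightarrow\cN(0,1)$. If also $\ell\ge c\kappa^2$, this variable is asymptotically independent of $Y$.
\end{enumerate}
\end{proposition}

The other two propositions compare an admissible $W$ with the GOE.

\begin{proposition}\label{prop:sep}
Let $\kappa\ge\delta$. With high probability, $\|W\|\le3$ and $\mu_1\le2+N^{-1/70}$.
\begin{enumerate}
\item[(a)] For real $z$ with $|z-\gamma|\le N^{-1/5}$ and bounded real $a,b$, uniformly,
\[
\E e^{\ii aL(z)+\ii b\xi(z)}=e^{P}\,\E_{\rm GOE}\,e^{\ii aL(z)+\ii b\xi(z)}+o(1),
\]
where, with $m=m(z)$,
\[
P=-(\ii a+a^2)\Big(\frac{w_2-2}2m^2+\frac{W_4-3}4m^4\Big)+W_3m^4(\ii b+ab).
\]
\item[(b)] Uniformly in the complex disc $|z-\gamma|\le N^{-1/2}\log^2N$, we have $\Delta(z)=o_\P(\sqrt N)$ and $g'(z)=(1+o_\P(1))m'(\gamma)$.
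\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:edge}
Let $\kappa\le\delta$ and $\nu'=\nu+W_4$. Let $\varphi$ be a fixed real function with bounded derivatives of orders $1$ to $6$, and put $U_t=(X_t-c_N)/\nu'$. Uniformly in $t$,
\[
\Big|\frac{\dd}{\dd t}\E\varphi(U_t)\Big|\le C\|\varphi'\|_\infty\frac{W_4}{\nu'}+o(1).
\]
If $\varphi'\ge0$, then also $\frac{\dd}{\dd t}\E\varphi(U_t)\ge\frac{W_4}{8\nu'}\E\varphi'(U_t)-o(1)$.
\end{proposition}

\subsection{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:main}

When $\theta<1$, write $\alpha=|m'(\gamma)|=\theta^2/(1-\theta^2)$ and $\chi=\xi(\gamma)/\alpha$. If $\kappa\ge\delta$, Propositions \ref{prop:goe}(a) and \ref{prop:sep}(a) show that $\chi=O_\P(\sqrt\kappa)$. If $\theta_*<1$ and $W_4$ is constant, Propositions \ref{prop:goe}(a),(b) and \ref{prop:sep}(a) give
\begin{equation}\label{eq:joint}
\big(-\tfrac12L(\gamma)+\tfrac12\log(1-\theta^2),\ \chi\big)\Rightarrow(\cG_1,\cG_2).
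\end{equation}

\paragraph{Theorem \ref{thm:1}(i),(ii).}
We use the contour integral \eqref{eq:contour} below, with $z=\gamma+t/\sqrt N$ and $\re t=T$. Here $T$ is a large constant, and we work on the event $|\chi|\le T/2$. By Proposition \ref{prop:sep}(b), locally uniformly in $t$,
\[
L(z)=L(\gamma)+o_\P(1),\qquad \sqrt N(1-Jg(z))=\sqrt N(1-J\theta)+J\alpha(t-\chi)+o_\P(1).
\]
In particular, the contour passes to the right of $\lambda_1$. By \eqref{eq:det} and $\re g(z)\le g(\re z)$, the modulus of the integrand is at most its value at $t=T$ times $(1+c|\im t|^2/N)^{-N/4}$. We may therefore pass to the limit under the integral:
\[
Z_N=(1+o_\P(1))\,e^{NF-L(\gamma)/2}\frac{\beta N^{1/4}}{\ii\sqrt{4\pi}}\int_{\re t=T}\frac{\exp\big(\frac12\sqrt N(\beta-\theta)t+\frac\alpha4t^2\big)}{\big(\sqrt N(1-J\theta)+J\alpha(t-\chi)\big)^{1/2}}\,\dd t .
\]

In case (i) we have $\theta=\beta$ and $F=\beta^2/4$, and the denominator is asymptotic to $N^{1/4}(1-\beta J)^{1/2}$. In case (ii) we have $\sqrt N(\beta-\theta)\to B_+$, $\sqrt N(1-J\theta)\to J_*B_-$ and $1/\alpha\to J_*^2-1$, where $B_\pm=\max\{\pm B,0\}$. Taylor expansion gives $NF=N\beta^2/4+B_+^2/(4\alpha)+o(1)$. Now use
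\[
y^{-1/2}=\frac1{\sqrt\pi}\int_0^\infty e^{-uy}\frac{\dd u}{\sqrt u},\qquad \frac1\ii\int_{\re t=T}e^{xt+\alpha t^2/4}\dd t=\sqrt{4\pi/\alpha}\,e^{-x^2/\alpha},
\]
the first with $y=t-\chi+B_-/\alpha$. We find that the left sides in (i) and (ii) equal
\begin{equation}\label{eq:O1}
-\tfrac12L(\gamma)+\tfrac12\log(1-\theta^2)+o_\P(1)\quad\text{and}\quad-\tfrac12L(\gamma)+\tfrac12\log(1-\theta^2)+Q(\chi)+o_\P(1),
\end{equation}
respectively. This holds for every admissible matrix. Now apply \eqref{eq:joint}.

\medskip
In all remaining cases $\nu\to\infty$. We prove them for admissible matrices with $W_4=o(\nu)$, and we take $K=\log\nu$. Passing to subsequences, we may assume that either $\kappa\ge\delta$ for all $N$ or $\kappa\le\delta$ for all $N$. We may also assume that $\tau$ is always zero or always positive.

\paragraph{The case $\kappa\ge\delta$.}
If $\tau>0$, then $\theta=1/J$. Solving $g(\lambda_1)=\theta$ by Proposition \ref{prop:sep}(b) gives $Y=\chi/\sqrt\kappa+o_\P(1)$. Also $\xi(z_j)=O_\P(\kappa^{-1/2})$, $\Delta(z_j)=o_\P(1/s)$ and $L(z_2)=L(\gamma)+o_\P(K)$. Hence Proposition \ref{prop:exp} applies with probability tending to one. For every admissible matrix it gives
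\begin{equation}\label{eq:lin}
X-c_N=-\tfrac12\big(L(\gamma)-\tfrac12\log\kappa\big)+\tau\chi/\sqrt\kappa+o_\P(\nu).
\end{equation}
The characteristic function at $t$ of the main terms divided by $\nu$ is given by Proposition \ref{prop:sep}(a), with $a=-t/(2\nu)$ and $b=t\tau/(\nu\alpha\sqrt\kappa)=O(\sqrt\kappa)$. Then $P=\ii W_3\theta^4b+o(1)$.

For the GOE, Proposition \ref{prop:goe} says that $\chi$ is asymptotically $\cN(0,2(1-\theta^2))$ and independent of $L(\gamma)$. If $\theta_*<1$, then $L(\gamma)$ is tight for the GOE, $\nu\sim\tau$, and $c_N=NF+\frac14\log N+O(1)$. This gives Theorem \ref{thm:1}(iii). If $\theta_*=1$, then $P\to0$, $\gamma-2\sim\kappa^2$ and $2(1-\theta^2)/\kappa\to4$. Moreover $w=-\infty$ whenever $\tau>0$. Proposition \ref{prop:goe}(c) now gives Theorem \ref{thm:2}.

\paragraph{The case $\kappa\le\delta$.}
By Proposition \ref{prop:edge}, we may assume that $W$ is the GOE. We claim that $Y\Rightarrow Y_w$ if $\tau>0$. In this case $\theta=\min\{1,1/J\}$.

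If $w>-\infty$, then $N^{2/3}(\gamma-2)\to w_-^2$ and $N^{2/3}s\to\sqrt{1+w_-}$, so the claim is the definition of $Y_w$. If $w=-\infty$, then $s=o(\kappa^2)$. For $z=\gamma+ys$ we have $\theta-m(z)=(y/2+o(1))h$, and $(g(z)-m(z))/h\Rightarrow\cN(0,1)$ by Proposition \ref{prop:goe}(a). Hence
\[
\P(Y<y)=\P(g(z)<\theta)+o(1)\to\P(\cN(0,1)<y/2),
\]
which proves the claim.

Since $z_j-2\ge\max\{Ks,c\kappa^2\}$, Proposition \ref{prop:goe}(a) and the tightness of $N^{2/3}(\mu_1-2)$ give the other hypotheses of Proposition \ref{prop:exp} with probability tending to one. Finally, $\log(z_2-2)=2\log\kappa+O(\log K)$. So Proposition \ref{prop:goe}(c) completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:3}}

Sufficiency was proved above. Suppose that \eqref{eq:LY} fails, and fix a large $T$. Along a subsequence, $\P(|A_{12}|>T\sqrt N)\ge c_TN^{-2}$. With probability bounded below, there is then a pair $i<j$ with $|W_{ij}|>T$, while $\max_k|W_{kk}|\le1$.

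The set $\{\sigma:\mathrm{sgn}(W_{ij})\sigma_i\sigma_j\ge N/4\}$ has measure at least $e^{-CN}$. It is invariant under flipping $\sigma_k$ for $k\ne i,j$, so all other off-diagonal terms of $\sigma^TM\sigma$ average to zero on it. Jensen's inequality gives $X\ge(\beta T/4-C)N$. All our centerings are $O(N)$ and all our scales are $O(\sqrt N)$, so tightness fails if $T$ is large.

From now on assume \eqref{eq:LY}. If $\E A_{12}^4=\infty$, then $W_4\to\infty$. By Proposition \ref{prop:sep}(a), $\E e^{\ii aL(\gamma)}\to0$ for every $a\ne0$. Since $\chi$ is tight, the variables \eqref{eq:O1} are not tight. This proves (a).

For (b), suppose that $W_4/\nu'\to k>0$ along a subsequence, where $\nu'=\nu+W_4$. If $\kappa\ge\delta$, repeat the argument after \eqref{eq:lin} with $\nu'$ in place of $\nu$. Now $P$ contains the additional term $\ii tk\theta_*^4/8$. The limit of $(X-c_N)/\nu'$ is therefore a nontrivial translate of the one predicted by the theorem.

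If $\kappa\le\delta$, apply the first bound of Proposition \ref{prop:edge} to $\varphi_0(\cdot/T)$, where $\varphi_0$ vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. This shows that $U_t$ is tight, uniformly in $t$. The second bound, with $\varphi=\arctan$, then gives $\E\varphi(U_1)-\E\varphi(U_0)\ge c>0$. So $U_1$ and $U_0$ do not have the same limit, and the stated convergence fails. \qed

\section{Proof of Proposition \ref{prop:exp}}\label{sec:exp}

\subsection{Preliminaries}

Let $n_k$ be independent standard Gaussian variables. For $z>\lambda_1$, let $p_z$ be the density of $\sum_kn_k^2/(z-\lambda_k)$ at the point $N\beta$, and put $\Psi(z)=\frac12(N\beta z-\log\det(z-M))$. Write the Gaussian measure with covariance $(\beta(z-M))^{-1}$ in polar coordinates, and apply Fourier inversion to $p_z$. This gives the representation of \cite{KTJ}:
\begin{equation}\label{eq:contour}
Z_N=C_Ne^{\Psi(z)}p_z=\frac{C_N}{4\pi\ii}\int_{z-\ii\infty}^{z+\ii\infty}e^{\Psi(u)}\dd u,\qquad C_N=\frac{\beta\sqrt{4\pi N}}{(e\beta)^{N/2}}\big(1+O(N^{-1})\big).
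\end{equation}

\begin{lemma}\label{lem:dens}
Let $b_1\ge b_2\ge\dots\ge b_N>0$. The density of $\sum_kb_kn_k^2$ is at most $C(\sum_{k\ge3}b_k^2)^{-1/2}$ everywhere, and at least $c(\sum_kb_k^2)^{-1/2}$ at the mean. The constants are absolute.
\end{lemma}

\begin{proof}
Group the indices by their residue modulo $3$. The modulus of the characteristic function satisfies
\[
\prod_k(1+4b_k^2t^2)^{-1/4}\le\Big(1+\tfrac43t^2\sum_{k\ge3}b_k^2\Big)^{-3/4}.
\]
This gives the upper bound.

For the lower bound, normalize $\sum b_k^2=1$. As $b_1\to0$, the centered characteristic function tends to $e^{-t^2}$, and it is dominated as above. So the claim holds if $b_1\le c_0$, for a small $c_0$. If $b_1>c_0$, let $S=\sum_{k\ge2}b_k(n_k^2-1)$. Since $\E S=0$ and $\E S^4\le15(\E S^2)^2\le60$, we have $\P(-C\le S\le0)\ge c$. The density of $b_1n_1^2$ is bounded below on $[b_1,b_1+C]$, and the claim follows by convolution.
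\end{proof}

\subsection{Saddle point analysis}

Put $z_0=\gamma$. We have $|m'(x)|\asymp(x-2)^{-1/2}$ for bounded $x>2$, and $c\kappa^2\le z_j-2\le CK\kappa^2$ for $j\ge1$. Therefore
\begin{equation}\label{eq:mdiff}
c\sqrt K\,h\le m(z_{j-1})-m(z_j)\le CKh\qquad(j=1,2,3).
\end{equation}
It follows that $Jg(z_1)<1$, so that $\lambda_1<z_1$ and $Y\le K$. It also follows that
\begin{equation}\label{eq:spike}
\log(1-Jg(z_2))=\log(1-J\theta+h)+O(\log K).
\end{equation}

Write $z=z_2$. The function $\Tr G$ is convex on $(\mu_1,\infty)$, so $\Tr G(z)^2$ lies between the moduli of its difference quotients over $[z_2,z_3]$ and $[z_1,z_2]$. By \eqref{eq:mdiff}, $cK^{-1/2}\le s^2\Tr G(z)^2\le C$. Interlacing and $z-\lambda_1\ge Ks$ now give
\begin{equation}\label{eq:var}
cK^{-1/2}s^{-2}\le\sum_{k\ge3}(z-\lambda_k)^{-2}\le\sum_{k\ge1}(z-\lambda_k)^{-2}\le Cs^{-2}.
\end{equation}
They also give $0\le\Tr(z-M)^{-1}-\Tr G(z)\le1/(Ks)$. Hence $d:=2\Psi'(z)=N\beta-\Tr(z-M)^{-1}$ satisfies
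\begin{equation}\label{eq:d}
0\le ds-2\tau\le CK .
\end{equation}

Let $z_*\in(\lambda_1,z]$ be the critical point of the convex function $\Psi$. The increments $(z_*-\lambda_k)^{-1}-(z-\lambda_k)^{-1}$ are nonnegative and sum to $d$. So the Hilbert--Schmidt norm of $(z_*-M)^{-1}$ is at most $C/s+d$. The point $N\beta$ is the mean of the variable defining $p_{z_*}$, and $e^{\Psi(u)}p_u$ does not depend on $u$. Lemma \ref{lem:dens} and convexity give
\begin{equation}\label{eq:low}
\log(p_z/s)\ge-\tfrac d2(z-z_*)-\log(C+ds)-C .
\end{equation}

If $\tau=0$, then \eqref{eq:var} gives $z-z_*\le C\sqrt K\,ds^2$. By \eqref{eq:d}, \eqref{eq:low} and the upper bound in Lemma \ref{lem:dens}, we get $\log(p_z/s)=O(K^C)$.

If $\tau>0$, then $z-\lambda_1\le5Ks$. Take $u=\lambda_1+(z-\lambda_1)/(2+ds)$ and $x_k=(z-u)/(z-\lambda_k)$. Then $1-x_k\ge1/(2+ds)$ and $\sum x_k^2\le CK^2$. Hence
\[
\Psi(u)-\Psi(z)+\tfrac d2(z-u)=\tfrac12\sum_k\big(-\log(1-x_k)-x_k\big)\le CK^2\log(2+ds).
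\]
Also $d(u-\lambda_1)\le5K$, and $p_u\le CK^{1/4}s$ by Lemma \ref{lem:dens}. These facts bound $p_z$ from above, while \eqref{eq:low} with $z_*>\lambda_1$ bounds it from below. Since $z-\lambda_1=(2K-Y)s$, we obtain in both cases
\[
\log(p_z/s)=-\tau(2K-Y)+O\big(K^C\log(2+\tau)\big).
\]
Finally, \eqref{eq:det} and \eqref{eq:mdiff} give
\[
\log C_N+\Psi(z)=NF+\tfrac12\log N+2K\tau-\tfrac12L(z)-\tfrac12\log(1-Jg(z))+O(K^2).
\]
Insert the last two formulas and \eqref{eq:spike} into \eqref{eq:contour}, and use $Ns^2=\kappa$. \qed

\section{The GOE case}\label{sec:goe}

We prove Proposition \ref{prop:goe}. For a Lipschitz function $\Phi$ of $W$ with symmetric gradient $\nabla\Phi$, Gaussian integration by parts gives the loop equation
\begin{equation}\label{eq:loop}
(z-2m)\,\E[\Delta\Phi]=\frac1N\E\big[(\Delta^2+\Tr G^2)\Phi\big]+\frac2N\E\Tr(G\nabla\Phi).
\end{equation}
We use the optimal local law
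\begin{equation}\label{eq:bmp}
\|\Delta(E+\ii\eta)\|_{L^2}\le C/\eta\qquad(\eta>0,\ |E|\le2+\eta).
\end{equation}
For $\eta$ below a constant this is \cite[Theorem 1.1]{BMP}. For larger $\eta$ it follows from the Poincar\'e inequality and \eqref{eq:loop} with $\Phi=1$. By Cauchy's formula, $\|\Delta'(2+\ii\eta)\|_{L^2}\le C/\eta^2$. We also use that $N^{2/3}(\mu_1-2)$ and $n_+=\#\{k:\mu_k>2\}$ are tight, which follows from the convergence of the top eigenvalues \cite[Theorem 1.5]{BV}.

\subsection{Estimates on the real axis}

Define $\tilde\Delta$ like $\Delta$, with $\mu_k$ replaced by $\min\{\mu_k,2\}$, and fix $n$. The $L^2$-valued function $(z-2)\tilde\Delta(z)\mathbf 1_{n_+\le n}$ is analytic and bounded by $2N$ in the sector $|\arg(z-2)|\le\pi/4$. By \eqref{eq:bmp}, its norm on the boundary rays is at most $C_n$. By the Phragm\'en--Lindel\"of principle, the same bound holds in the sector.

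With probability tending to one, $\mu_1\le2+\ell/2$. In that case $|\Delta-\tilde\Delta|\le Cn_+/\ell$ within distance $\ell/4$ of the circle of radius $\ell$ about $2$. Cauchy's formula, and integration along a quarter of this circle, give
\begin{equation}\label{eq:real}
\Delta(2+\ell)=O_\P(\ell^{-1}),\qquad \Delta'(2+\ell)=O_\P(\ell^{-2}),\qquad L(2+\ell)=L(2+\ii\ell)+O_\P(1).
\end{equation}
If $z\to z_*>2$, the same bounds give $L(z)-L(z_*)\to0$ in probability. Part (b) is then the classical central limit theorem for linear statistics \cite{Joh,BY}, applied to $\log(z_*-x)$.

For (a), orthogonal invariance allows us to write
\[
g(z)-\frac1N\Tr G(z)=\frac{\sum_kb_k(n_k^2-1)}{\sum_kn_k^2},\qquad b_k=\frac1{z-\mu_k}-\frac1N\Tr G(z),
\]
with the $n_k$ independent of the eigenvalues. By \eqref{eq:real}, $N^{-1}\sum b_k^2=(1+o_\P(1))(|m'|-m^2)\asymp\ell^{-1/2}$. Moreover $\max b_k^2=O_\P(\ell^{-2})=o_\P(N\ell^{-1/2})$ and $\Delta/\sqrt N=o_\P(\ell^{-1/4})$. Lindeberg's theorem, applied conditionally on the eigenvalues, proves (a).

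\subsection{The determinant and the largest eigenvalue}

Let $\zeta=2+\ii\ell$, $V=\log(1/\ell)$ and $\Lambda=\re(L(\zeta)-L(2+\ii))$. By \eqref{eq:real} and the classical central limit theorem at $2+\ii$, we have $L(2+\ell)=\Lambda+O_\P(1)$. Take
\[
\Phi=\exp\big(\ii t(\Lambda-\tfrac14\log\ell)/\sqrt V+\ii t'Y\big),
\]
with $t'=0$ unless $\ell\ge c\kappa^2$. If $u_1$ is the top eigenvector of $M$, then
\[
\nabla Y=u_1u_1^T/s,\qquad 2\nabla\Lambda=-G(\zeta)-G(\bar\zeta)+G(2+\ii)+G(2-\ii).
\]
Let $z=2\pm\ii\eta$ with $\ell\le\eta\le1$, and let $\zeta'\in\{\zeta,\bar\zeta\}$. The resolvent identity and the bounds on $\Delta$ and $\Delta'$ give, in $L^2$,
\[
\frac1N\Tr G(z)G(\zeta')=\frac{m(z)m(\zeta')}{1-m(z)m(\zeta')}+O\Big(\frac1{N\eta\ell}\Big),\qquad \frac1N\Tr G(z)G(2\pm\ii)=O(1).
\]
Divide \eqref{eq:loop} by $z-2m=(1-m^2)/m$, whose modulus is of order $\sqrt\eta$. For bounded $t$ we obtain
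\begin{align*}
\E[\Delta(z)\Phi]={}&\E[\Phi]\,\partial_z\Big(\frac12\log(1-m(z)^2)-\frac{\ii t}{\sqrt V}\sum_{\zeta'}\log\big(1-m(z)m(\zeta')\big)\Big)\\
&+O\Big(\frac1{\sqrt\eta}\Big(1+\frac1{N\eta\ell}+\frac{|t'|}{Ns\eta}\Big)\Big).
\end{align*}
The error has a bounded integral over $[\ell,1]$. Indeed $N\ell^{3/2}\ge1$, and $Ns\sqrt\ell\ge c\kappa/h\ge c$ when $t'\ne0$.

Integrate from $2+\ii$ to $\zeta$ and from $2-\ii$ to $\bar\zeta$, and average the results. Since $|1-m(\zeta)m(\zeta')|\asymp\sqrt\ell$,
\[
\E[(\Lambda-\tfrac14\log\ell)\Phi]=\ii t\sqrt V\,\E\Phi+O(1).
\]
Thus $\partial_t\E\Phi=-t\,\E\Phi+O(V^{-1/2})$. It follows that $\E\Phi=e^{-t^2/2}\E e^{\ii t'Y}+o(1)$, which proves (c). \qed

\medskip
We record two more facts about the GOE. Fix $0<\epsilon'<\epsilon$. With high probability, $\mu_1\le2+N^{\epsilon'-2/3}$ and, for $z=2+\ell$ with $N^{\epsilon-2/3}\le\ell\le C$,
\begin{equation}\label{eq:rig}
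|L(z)|+\ell|\Delta(z)|+\ell^{1/4}|\xi(z)|\le N^{\epsilon'}.
\end{equation}
The bounds on $\mu_1$, $L$ and $\Delta$ follow from eigenvalue rigidity \cite[Theorem 2.2]{EYY}. The bound on $\xi$ is the isotropic law \cite[Theorem 2.3]{KY13}.

Take $K=N^\epsilon$ in Proposition \ref{prop:exp}. Its hypotheses hold with high probability by \eqref{eq:rig}. To check $Y\ge-3K$ when $\tau>0$, use $\lambda_1\ge\mu_1\ge2-Ks$ if $\gamma-2\le2Ks$; the last inequality is again rigidity. Otherwise use $g(\gamma-Ks)>\theta=1/J$. Since $|X_0|\le CN^2$ always, we conclude that
\begin{equation}\label{eq:mean}
|\E X_0-NF|\le N^\epsilon(1+\tau).
\end{equation}

\section{Local law and interpolation}\label{sec:int}

\subsection{A local law}

Let $\mathcal C$ be the class of matrices $M=W+Jvv^T$ of the following kind. The number $J\ge0$ is bounded, and $v$ is deterministic with $\|v\|_\infty\le N^{-1/2}$. The symmetric matrix $W$ has independent entries bounded by $\epsilon_N$. Apart from at most one exceptional entry,
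\[
|\E W_{kl}|+|\E W_{kl}^2-N^{-1}|\le CN^{-2},\quad \E W_{kl}^4\le CN^{-2}\log N\quad(k<l),\qquad \E W_{kk}^2\le C/N .
\]
Let $u_k$ be the orthonormal eigenvectors of $M$. Put $\hat J=J+1/J$ if $J>1$, and $\hat J=2$ otherwise.

\begin{lemma}\label{lem:local}
The following hold with high probability, uniformly over $\mathcal C$.
\begin{enumerate}
\item[(a)] All eigenvalues lie in $[-3,\hat J+N^{-1/70}]$, and $\max_k\|u_k\|_\infty^2\le N^{\epsilon-1}$.
\item[(b)] Let $H=(z-M)^{-1}$, where $z=E+\ii\eta$ with $E$ bounded and $N^{-1/2}\le\eta\le2$. Then $\max_{k,l}|H_{kl}-\delta_{kl}m|=o(1)$ and $|N^{-1}\Tr H-m|\le N^{-1/50}$. Moreover, $|H_{kk}-m|\le N^{-1/50}$ for all but $N^{1/2}$ indices.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an entry of $W$ \emph{large} if it is exceptional or exceeds $N^{-1/20}$ in modulus, and \emph{small} otherwise. By Markov's inequality, the expected number of non-exceptional large entries is $O(N^{1/5}\log N)$ in total, and at most $N^{-1/2}$ in each row. With high probability, therefore, there are at most $N^{1/4}$ large entries, and each row has at most $\epsilon_N^{-1/2}$ of them. In particular, the large part $W^{\rm lg}$ of $W$ has norm at most $\sqrt{\epsilon_N}$.

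\emph{Step 1: the small part.} We use \cite[Corollary 2.7]{BvH}. Suppose that a symmetric matrix has independent entries with variances $O(1/N)$, each within distance $\rho$ of its mean. Then, outside an event of probability $Ne^{-t}$, its top eigenvalue is within $C((t/N)^{1/2}+\rho^{1/3}t^{2/3}+\rho t)$ of the expected top eigenvalue of the Gaussian matrix with the same means and variances.

Apply this to $M-W^{\rm lg}$, with $\rho=2N^{-1/20}$ and $t=\log^2N$. The mean of this matrix is $Jvv^T+O(N^{-1/2})$ in norm. By the Sudakov--Fernique inequality, the Gaussian expectation is at most
\[
\max_{0\le x\le1}\big(Jx^2+2\sqrt{1-x^2}\big)+O(N^{-1/3})=\hat J+O(N^{-1/3}).
\]
So $\lambda_{\max}(M-W^{\rm lg})\le\hat J+N^{-1/65}$. The same argument for $-W$ gives $\lambda_N\ge-3$.

\emph{Step 2: the resolvent.} Let $N^{\epsilon-1}\le\eta\le2$, and put $\psi=N^{\epsilon/4}(N^{-1/20}+(N\eta)^{-1/2})$ and $m_N=N^{-1}\Tr H$. Fix $i$. Write the off-diagonal part of row $i$ of $M$ as $\mathbf a+\mathbf b+\mathbf c$. Here $\mathbf a$ is the centered small part, $\mathbf b$ is the large part, and $\mathbf c$ is deterministic with $\|\mathbf c\|_\infty\le C/N$.

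The large deviation bounds of \cite[Lemma 3.8]{EKYY} state that, for $x$ and $T$ independent of $\mathbf a$, with high probability,
\begin{equation}\label{eq:ld}
\begin{aligned}
|\mathbf a^Tx|&\le N^{\epsilon/4}\big(N^{-1/20}\|x\|_\infty+N^{-1/2}\|x\|_2\big),\\
\Big|\mathbf a^TT\mathbf a-\sum_kT_{kk}\E\mathbf a_k^2\Big|&\le N^{\epsilon/4}\big(N^{-1/20}\max|T_{kl}|+N^{-1}\|T\|_{HS}\big).
\end{aligned}
\end{equation}

Let $\tilde H$ be the resolvent with row and column $i$ removed, and suppose that its entries are bounded by a constant. Ward's identity gives $\sum_l|\tilde H_{kl}|^2\le C/\eta$. Hence $\|\tilde H\mathbf c\|_\infty\le C(N\eta)^{-1/2}$, and \eqref{eq:ld} gives $\|\tilde H\mathbf a\|_\infty\le C\psi$ and $|\mathbf a^T\tilde H\mathbf c|\le C\psi$. By \eqref{eq:ld} and interlacing, $\mathbf a^T\tilde H\mathbf a=m_N+O(\psi)$. All terms containing $\mathbf b$ are $O(\|\mathbf b\|_1)$. Schur's formulas now give, for $j\ne i$,
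\begin{equation}\label{eq:schur}
1/H_{ii}=z-m_N+O(\psi+b_i),\qquad H_{ij}/H_{ii}=O(\psi+b_i).
\end{equation}
Here $b_i\le\sqrt{\epsilon_N}$ is the sum of the moduli of the large entries of row $i$.

The assumption on $\tilde H$ is trivial if $\eta\ge1$. It also holds whenever $\max|H_{kl}-\delta_{kl}m|\le|m|/2$, because $\tilde H_{kl}=H_{kl}-H_{ki}H_{il}/H_{ii}$ and $|m|\ge c$. In either case, multiply the first formula in \eqref{eq:schur} by $H_{ii}$ and average over $i$. This gives
\[
(m_N-m)(m_N-1/m)=O(\psi).
\]
At $\eta=2$, the root near $m_N$ is $m$. Decrease $\eta$ along a grid of spacing $N^{-10}$. As $\eta$ decreases, $|m-1/m|=|z^2-4|^{1/2}$ decreases and $\psi$ increases. By continuity, $m_N$ stays near $m$ until the two roots are within $O(\sqrt\psi)$ of each other, and they remain so afterwards. Thus $m_N=m+O(\sqrt\psi)$. Then \eqref{eq:schur} gives
\[
H_{ij}=\delta_{ij}m+O(\sqrt\psi+b_i).
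\]
This error is $o(1)$, so the assumption on $\tilde H$ holds at the next grid point. This proves (b).

\emph{Step 3: conclusion.} Taking $\eta=N^{\epsilon-1}$ gives $u_k(i)^2\le\eta|H_{ii}(\lambda_k+\ii\eta)|\le CN^{\epsilon-1}$. Therefore $u_1^TW^{\rm lg}u_1\le N^{-1/2}$, and Step 1 gives the bound on $\lambda_1$.
\end{proof}

\subsection{The interpolation formula}

Write $\partial_{ij}$ for the derivative in the entry $W_{ij}=W_{ji}$. For a smooth function $\Phi$, let $\phi_{ij}(u)$ be the expectation of $\Phi(W^t)$ with this entry set equal to $u$. Let $D$ bound the first five derivatives of all the $\phi_{ij}$ on $[-\epsilon_N,\epsilon_N]$. Then
\begin{equation}\label{eq:interp}
\frac{\dd}{\dd t}\E\Phi(W^t)=\frac{w_2-2}{2N}\sum_i\E\partial_{ii}^2\Phi+\frac{W_3}{6N^{3/2}}\sum_{i<j}\E\partial_{ij}^3\Phi+\frac{W_4-3}{24N^2}\sum_{i<j}\E\partial_{ij}^4\Phi+o(D).
\end{equation}
Indeed, the left side equals $\sum_{i\le j}\E[\phi_{ij}(W_{ij})-\phi_{ij}(W^0_{ij})]$. Taylor's formula and Definition \ref{def:adm} give \eqref{eq:interp} with the derivatives of $\phi_{ij}$ taken at $0$. Replacing these by their averages over $W^t_{ij}$ costs $O(DN^{-1/2})$ for each second or fourth derivative. It costs only $O(D/N)$ for each third derivative, because $\E W^t_{ij}=o(N^{-2})$. The total cost is $O(DN^{-1/2}\log N)$.

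All matrices that enter the definition of $D$ belong to $\mathcal C$.

\subsection{Proof of Proposition \ref{prop:sep}}

The first assertion is Lemma \ref{lem:local}(a) with $J=0$. Now let $W\in\mathcal C$. Since $\gamma-2\ge\delta^2/4$, we have $\|G(z)\|\le C\delta^{-2}$. So $G(z)$ differs from $G(z+\ii N^{-1/2})$ by $O(N^{-2/5})$ in norm, and Lemma \ref{lem:local}(b) holds at $z$, up to constants.

Put $x=G\mathbf 1$, and let $x^{(i)}$ be the analogous vector with row and column $i$ removed. Then
\[
x_i=G_{ii}\Big(1+\sum_{k\ne i}W_{ik}x_k^{(i)}\Big),\qquad x_k^{(i)}=x_k-G_{ki}x_i/G_{ii}.
\]
Split row $i$ as before and apply \eqref{eq:ld}. This gives $\|x\|_\infty\le o(1)\|x\|_\infty+N^\epsilon\delta^{-2}$. Thus, with high probability,
\[
\|G\|+\|x\|_\infty\le N^{1/1000}.
\]

To obtain smooth functions of $W$, we evaluate $L$ and $g$ at $z+\ii N^{-10}$ and take real parts. All derivatives are then bounded by a power of $N$, so the exceptional events can be ignored. On their complement the change is $O(N^{-5})$, and we suppress it. With $U=\partial_{ij}W$,
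\[
\partial_{ij}^nL=-(n-1)!\Tr(GU)^n=O(1),\qquad \partial_{ij}^n\xi=n!\,N^{-1/2}x^TU(GU)^{n-1}x=O(N^{-2/5}).
\]

First apply \eqref{eq:interp} to $\Phi=(g-m)^2/(1+(g-m)^2)$, for which $D\le CN^{-9/10}$. Together with \eqref{eq:rig} at $t=0$, this gives $\E\Phi(W^t)\le CN^{-2/5}$. So $g=m+O(N^{-1/10})$ outside an event of probability $O(N^{-1/5})$.

Next take $\Phi=e^{\ii aL+\ii b\xi}$, for which $D\le C$. For $i\ne j$, direct differentiation gives
\begin{align*}
\partial_{ii}^2\Phi/\Phi&=-(\ii a+a^2)G_{ii}^2+O(N^{-2/5}),\\
\partial_{ij}^3\Phi/\Phi&=12(\ii b+ab)N^{-1/2}x_ix_jG_{ii}G_{jj}-12(\ii a+a^2)G_{ii}G_{jj}G_{ij}+O(G_{ij}^2+N^{-4/5}),\\
\partial_{ij}^4\Phi/\Phi&=-12(\ii a+a^2)G_{ii}^2G_{jj}^2+O(|G_{ij}|+N^{-2/5}).
\end{align*}
To sum these expressions, use
\[
\sum_{i,j}G_{ij}^2\le N\|G\|^2,\qquad \Big|\sum_{i,j}G_{ii}G_{ij}G_{jj}\Big|\le CN\|G\|,\qquad \frac1N\sum_ix_iG_{ii}=mg+O(N^{-1/60}).
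\]
All resulting errors are negative powers of $N$, so the factor $W_4\le\log N$ is harmless. Formula \eqref{eq:interp} becomes $\frac{\dd}{\dd t}\E\Phi=P\,\E\Phi+o(1)$. Since $\re P\le C$, part (a) follows.

For (b), Lemma \ref{lem:local}(b) and Cauchy's formula give $|\Delta'|\le N^{1-1/60}$ on the disc $|z-\gamma|\le N^{-1/5}$. On this disc we also have $|g''|+|m''|\le N^{1/100}$. By (a) and Proposition \ref{prop:goe}, $L(z)=O_\P(\log N)$ and $\xi(z)=O_\P(N^{1/1000})$ at each real point of the disc.

A difference quotient of $L$ with step $N^{-1/2}\log^2N$ gives $\Delta(\gamma)=O_\P(\sqrt N/\log N)$. A difference quotient of $g-m$ with step $N^{-1/4}$ gives $g'(\gamma)-m'(\gamma)=O_\P(N^{-1/5})$. The bounds on $\Delta'$ and $g''$ extend both estimates to the disc in (b). \qed

\section{Comparison near the spin glass regime}\label{sec:edge}

We prove Proposition \ref{prop:edge}. Since $\kappa\le\delta$, we have $\beta\ge1-\delta$ and $J\le1+2\delta$. We write $\av\cdot$ for the Gibbs average.

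\subsection{Moments of the spins}

\begin{lemma}\label{lem:spin}
Fix an integer $p\ge2$. The following hold with high probability, uniformly over $M\in\mathcal C$.
\begin{enumerate}
\item[(a)] For any bounded $J$, $\max_i\av{\sigma_i^{2p}}\le N^\epsilon$.
\item[(b)] If $J\le1+2\delta$ and $|\beta-1|\le\delta$, then $\max_i\av{\sigma_i^{2p}}\le C_p$. Moreover, the fourth Gibbs cumulants $\mathcal K_{ij}$ of $\sigma_i\sigma_j$ satisfy $2N^{-2}\sum_{i<j}\mathcal K_{ij}\ge6-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y_k=u_k^T\sigma$ and $\Sigma=\sum_ky_k^2u_ku_k^T$. Given the moduli $|y_k|$, the signs of the $y_k$ are independent and uniform under the Gibbs measure. Khintchine's inequality gives $\av{\sigma_i^{2p}}\le C_p\av{\Sigma_{ii}^p}$. By delocalization, $\Sigma_{ii}\le N^\epsilon$. This proves (a).

For (b), Lemma \ref{lem:local}(a) gives $\lambda_1\le2+\delta$. Also $\lambda_1\ge2-\delta/2$. Otherwise $N^{-1}|\im\Tr H|\le16\delta$ at the point $2-\delta/4+\ii\delta^3$, where $|\im m|\ge c\sqrt\delta$, contradicting Lemma \ref{lem:local}(b).

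Let $I=\{k:\lambda_k>2-\delta\}$ and $I'=\{l:\lambda_l\le2-2\delta\}$. Apply Lemma \ref{lem:local}(b) at $2+\delta+\ii\delta$, where $m=1+O(\sqrt\delta)$, and take imaginary and real parts. We get
\begin{equation}\label{eq:count}
N-|I'|\le CN\delta^{3/2},\qquad \frac1N\sum_{l\in I'}\frac1{2+\delta-\lambda_l}\ge1-C\sqrt\delta,\qquad \sum_{l\notin I}\frac{u_l(i)^2}{\lambda_1-\lambda_l}\le C .
\end{equation}

We first show that $q=N^{-1}\sum_{k\in I}y_k^2$ is small. Integration by parts with the rotation $y_k\partial_l-y_l\partial_k$ gives
\[
\av{y_k^2}-\av{y_l^2}=\beta(\lambda_k-\lambda_l)\av{y_k^2y_l^2}.
\]
For $k\in I$ and $l\in I'$, it follows that
\[
\beta\av{y_k^2y_l^2}\ge\frac{\av{y_k^2}}{2+\delta-\lambda_l}-\frac{\av{y_l^2}}\delta .
\]
Sum over these $k,l$ and use \eqref{eq:count}. This yields $\beta\av{q(1-q)}\ge(1-C\sqrt\delta)\av q-C\sqrt\delta$. Since $\beta\le1+\delta$, we conclude that $\av{q^2}\le C\sqrt\delta$.

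Next let $l\notin I$, and condition on $\rho^2=y_1^2+y_l^2$ and on all other coordinates. Then $y_l$ has density proportional to $(\rho^2-y^2)^{-1/2}e^{-ay^2/2}$ on $(-\rho,\rho)$, where $a=\beta(\lambda_1-\lambda_l)$. Its moment of order $2p$ is at most $C_pa^{-p}$. This is trivial if $a\rho^2\le1$, and otherwise it follows by splitting the integral at $|y|=\rho/2$. By Minkowski's inequality and \eqref{eq:count},
\[
\av{\Sigma_{ii}^p}^{1/p}\le N^\epsilon\av{q^2}^{1/p}+C_p\sum_{l\notin I}\frac{u_l(i)^2}{\lambda_1-\lambda_l}\le C_p .
\]
This proves the moment bound.

For the cumulants, put $\omega=N^{-2}\sum_ky_k^4=N^{-2}\sum_{i,j}\Sigma_{ij}^2$. The preceding estimates give $\av\omega\le\av{q^2}+C/(N\delta^2)\le C\sqrt\delta$. Given the moduli $|y_k|$, the pair $(\sigma_i,\sigma_j)$ is symmetric, with covariances given by $\Sigma$. Its joint cumulants of orders $4$, $6$ and $8$ are $O(N^\epsilon\omega)$. With $S_{ij}=\Sigma_{ii}\Sigma_{jj}$, the moment--cumulant formula gives
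\[
\mathcal K_{ij}=9\av{S_{ij}^2}-3\av{S_{ij}}^2+O\big(N^\epsilon\av{|\Sigma_{ij}|+\omega}\big).
\]
The average of the error over $i,j$ is $O(N^\epsilon\delta^{1/4})$. The main terms are at least $6\av{S_{ij}}^2$. The average of $S_{ij}$ over all $i,j$ equals $1$, so Jensen's inequality finishes the proof.
\end{proof}

For a function $f$, put $\|f\|=\max_{1\le n\le6}\|f^{(n)}\|_\infty$. Let $\cM$ be the supremum of $\E\max_i\av{\sigma_i^{12}}$ over $\mathcal C$, at the given $\beta$ and $J$. Derivatives of $X$ in the entries of $M$ are Gibbs cumulants of the products $\sigma_k\sigma_l$. By H\"older's inequality, every derivative of $f(X)$ of order $1$ to $6$ has expected modulus at most $C\|f\|\cM$. Lemma \ref{lem:spin} gives $\cM\le N^\epsilon$ for all bounded $J$, and $\cM\le C$ in case (b).

\subsection{The third moment term}

Fix $i\ne j$. For $a,b\in[-1,1]$, let $v=v(a,b)$ be the vector $\e$ with its coordinates $i$ and $j$ multiplied by $a$ and $b$. Let $R=N^{-1/2}v^T\sigma$ be the corresponding magnetization. Define $\cR(J)$ as the supremum of $\E\av{R^2}$ for the matrix $W^t+Jvv^T$, over all $t,i,j,a,b$. Note that $\cR\le1$.

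\begin{lemma}\label{lem:third}
For any bounded $J$,
\[
|\E\,\partial_{ij}^3f(X_t)|\le C\|f\|\big(\cM N^{-1/2}+N^\epsilon\cR(J)\big).
\]
\end{lemma}

\begin{proof}
Regard $\Theta=\partial_{ij}^3f(X)$ as a function of $M$, and put $\psi(a,b)=\E\Theta(W^t+Jvv^T)$. Let $O$ be the diagonal matrix that flips coordinate $i$. Since $X(OMO)=X(M)$, we have $\Theta(OMO)=-\Theta(M)$. Therefore
\[
\psi(-a,b)=-\E\Theta(OW^tO+Jvv^T),\qquad v=v(a,b).
\]
Replace the $N-1$ flipped entries $-W^t_{ik}$ by $W^t_{ik}$, one at a time. The second moments agree, the means are $o(N^{-2})$, and the third absolute moments are $O(N^{-3/2})$. All intermediate matrices belong to $\mathcal C$. Taylor's formula gives
\[
|\psi(-a,b)+\psi(a,b)|\le C\|f\|\cM N^{-1/2}.
\]
The same bound holds for a sign change of $b$. Consequently
\[
4\psi(1,1)=\int_{-1}^1\!\int_{-1}^1\partial_a\partial_b\psi\,\dd a\,\dd b+O(\|f\|\cM N^{-1/2}).
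\]

The parameters $a,b$ enter the exponent of $Z_N$ only through $\beta JNR^2/2$. The derivatives $\partial_a$, $\partial_b$ and $\partial_a\partial_b$ of this term are $\beta JR\sigma_i$, $\beta JR\sigma_j$ and $\beta J\sigma_i\sigma_j/N$. So every term of $\partial_a\partial_b\Theta$ contains either a factor $1/N$ or two factors $R$. Its remaining factors are a derivative of $f$ and powers of $\sigma_i,\sigma_j$.

By Lemma \ref{lem:spin}(a), with high probability these spins exceed $N^\epsilon$ only on a set whose Gibbs measure is smaller than any fixed power of $1/N$. The Cauchy--Schwarz inequality now gives $|\partial_a\partial_b\psi|\le\|f\|N^\epsilon(\cR(J)+1/N)$.
\end{proof}

\subsection{The magnetization}

\begin{lemma}\label{lem:mag}
If $\kappa\le\delta$, then $\sqrt N\,\cR(J)\le N^\epsilon\sqrt\kappa\,(1+\tau)$.
\end{lemma}

\begin{proof}
Fix a large integer $n$. For $0\le k\le n$, put $J_k=J+kh$ and $\cR_k=\cR(J_k)$. The quantities $\kappa,s,h,\tau$ always refer to the original $J$. On $[J,J_n]$, the parameter $\theta$ changes by at most $nh\le n\kappa$. So the analogue of $\tau$ there is $O(1+\tau)$. Since $\partial_JF=\frac12(\beta-\theta)(1-J^{-2})_+$, we also have
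\begin{equation}\label{eq:Finc}
N\big(F(J_{k+1})-F(J_k)\big)\le CNh\kappa(\beta-\theta+h)\le C(1+\tau).
\end{equation}

Apply \eqref{eq:interp} and Lemma \ref{lem:third} with $f(x)=x$. Together with \eqref{eq:mean}, they give
\begin{equation}\label{eq:apriori}
\big|\E X(W^t+J_kvv^T)-NF(J_k)\big|\le N^\epsilon\big(1+\tau+\sqrt N\,\cR_k\big)
\end{equation}
for $v=\e$. The bound extends to $v=v(a,b)$, because $|\partial_aX|\le C\av{|\sigma_i|}$, and similarly for $b$.

The function $X$ is convex in $J$, with derivative $\beta N\av{R^2}/2$. Bound this derivative at $J_k$ by the difference quotient over $[J_k,J_{k+1}]$, and use \eqref{eq:Finc} and \eqref{eq:apriori}. Since $1/(Nh)=s=\sqrt{\kappa/N}$, we obtain
\[
\cR_k\le N^\epsilon s(1+\tau)+N^\epsilon\sqrt\kappa\,(\cR_k+\cR_{k+1}).
\]
For small $\epsilon$, the factor $N^\epsilon\sqrt\kappa$ is at most $\delta^{1/4}$. Iterating from $\cR_n\le1$ gives
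\[
\cR_0\le4N^\epsilon s(1+\tau)+(2\delta^{1/4})^n .
\]
The last term is less than $1/N$ if $n$ is large enough.
\end{proof}

\subsection{Proof of Proposition \ref{prop:edge}}

Take $f(x)=\varphi((x-c_N)/\nu')$ in \eqref{eq:interp}, so that $\|f\|=O(1/\nu')$. If $\beta>1+\delta$, then $\nu\ge\tau\ge N^{1/4}$ and $\cM\le N^\epsilon$. Otherwise $\cM\le C$. In both cases $\cM/\nu'\to0$. So the diagonal sum and the remainder in \eqref{eq:interp} are $o(1)$. By Lemmas \ref{lem:third} and \ref{lem:mag}, the third order sum is at most
\[
\frac C{\nu'}\big(\cM+N^\epsilon\sqrt\kappa\,(1+\tau)\big)=o(1).
\]

The fourth order sum is $O(W_4\cM/\nu')$. If $\beta>1+\delta$, this is $o(1)$ and both claims follow. If $\beta\le1+\delta$, then with high probability
\[
\partial_{ij}^4f(X_t)=\frac{\beta^4}{\nu'}\varphi'(U_t)\,\mathcal K_{ij}+O(\nu'^{-2}).
\]
Hence
\[
\frac{\dd}{\dd t}\E\varphi(U_t)=\frac{W_4}{24\nu'}\,\E\Big[\varphi'(U_t)\,\frac1{N^2}\sum_{i<j}\mathcal K_{ij}\Big]+o(1).
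\]
Both claims now follow from Lemma \ref{lem:spin}(b). \qed

\section{Matching}\label{sec:match}

\subsection{The window of Baik, Lee and Wu}

Let $J>1$ be fixed and $\beta=1/J+B/\sqrt N$. The function called $Q$ in \cite{BLW} is the logarithm of
\[
\frac1\ii\int\exp\Big(\frac{Bt}2+\frac{t^2}{4(J^2-1)}\Big)\frac{\dd t}{\sqrt{t-x}},
\]
taken along the vertical line through the saddle point. By the computation in Section \ref{sec:main}, it equals our $Q(x)-(J^2-1)B^2/4+\log(2\sqrt{\pi J})$. The first Gaussian variable of \cite{BLW} is our $\cG_1-\log(2\sqrt{\pi J})$, and the centering there exceeds ours by $(J^2-1)B^2/4$. So the two statements agree.

\subsection{The approach to the triple point}

Let $\beta=1+bN^{-1/3}\sqrt{\log N}$. Suppose that $J<1$ is fixed, or that $J=1-wN^{-1/3}$. Then $\frac12\log\frac1\kappa\sim\frac16\log N$. Up to $O(\log\log N)$, the difference $c_N-NF$ equals $-\frac1{12}\log N$ in the first case and $+\frac1{12}\log N$ in the second. Theorem \ref{thm:2} thus reproduces the two limit laws of \cite{JKOP}. When $b>0$ and $w<0$, the shift $w_-^2$ in $Y_w$ accounts for our use of the ferromagnetic branch of $F$.

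Between the windows of \cite{JKOP} and \cite{BLW}, let $N^{-1/3}\ll J-1\ll1$. Then $w=-\infty$, and Theorem \ref{thm:2} gives a Gaussian limit at every temperature. The non-Gaussian law of \cite{BLW} therefore disappears as soon as $J\to1$. The dominant source of fluctuations passes from the determinant to the largest eigenvalue when
\[
\beta-\frac1J\asymp\sqrt{\frac{|\log(J-1)|}{N(J-1)}} .
\]
This scale interpolates between the widths $N^{-1/2}$ and $N^{-1/3}\sqrt{\log N}$ of the two windows.

\end{document}
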